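# A short proof that scaling limits of critical branching force regular variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iyer, Leger and Pego proved that the Lévy measure of a critical continuous-state branching process that dies out almost surely has a nondegenerate scaling limit if and only if the branching mechanism is regularly varying at 0 with index in (1,2]. We give a one-page proof. In place of their compactness and classification argument, a single two-sided inequality shows that the limit defining regular variation exists. The same argument proves their theorem on arbitrary solutions of the associated coagulation equation, with its hypothesis of regular variation turned into a conclusion.

## 1. Results

### Setting

Let $E=(0,\infty)$. The *exponent* of a finite measure $\nu$ on $E$ is the function $u\mapsto\int(1-e^{-ux})\,\nu(dx)$. Its value at $u=\infty$ is $\nu(E)$. We write $D_\lambda\nu$ for the image of $\nu$ under $x\mapsto\lambda x$. Convergence of measures always means weak convergence on $E$.

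A *critical branching mechanism* is a function, not identically zero, of the form
$$\Psi(u)=bu^2+\int_E(e^{-ux}-1+ux)\,\pi(dx),\qquad b\ge0,\quad \int_E (x\wedge x^2)\,\pi(dx)<\infty .$$
For finite measures $(\nu_t)_{t>0}$ with masses $\eta(t)=\nu_t(E)$, the coagulation equation of Bertoin and Le Gall [1] is
$$\frac{d}{dt}\int w\,d\nu_t=\sum_{k\ge2}\frac{(-1)^k\Psi^{(k)}(\eta(t))}{k!}\int_{E^k}\Big(w\big(\textstyle\sum_i x_i\big)-\sum_i w(x_i)\Big)\,d\nu_t^{\otimes k},$$
understood in integrated form for all $w\in C[0,\infty]$.

Let $\varphi_t$ be the exponent of $\nu_t$. For $w(x)=1-e^{-ux}$, the $k$-fold integral equals $\eta^k-(\eta-\varphi_t(u))^k-k\eta^{k-1}\varphi_t(u)$. Summing the Taylor series of $\Psi$ about $\eta$ gives
$$\partial_t\varphi_t(u)=-\Psi(\varphi_t(u)).\tag{1}$$
These test functions, with $0<u\le\infty$, span a dense subspace of $C[0,\infty]$, and (1) is the standard equivalent form of the equation. We use only this form.

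The *fundamental solution* is the solution with $\varphi_{0+}(u)=u$. It exists under Grey's condition $\int_1^\infty du/\Psi(u)<\infty$, and it is the Lévy measure of the branching process with mechanism $\Psi$.

Throughout, $r=\gamma-1$. For $\gamma\in(1,2]$ and $\rho\in(0,1]$, the generalized Mittag-Leffler law $F_{\gamma,\rho}$ is the probability measure on $E$ with exponent $(1+q^{-\rho r})^{-1/r}$. Its distribution function is
$$\sum_{k\ge1}\frac{(1/r)_k}{k!}\,\frac{(-1)^{k+1}x^{k\rho r}}{\Gamma(k\rho r+1)},$$
where $(\cdot)_k$ is the rising factorial. To check this, take Laplace transforms termwise for $q>1$ and use the binomial theorem.

### The theorems

The main theorem of Iyer, Leger and Pego [5, Theorem 6.1], together with its converse, is the following.

**Theorem 1.** *Let $\Psi$ be a critical branching mechanism satisfying Grey's condition, and let $\nu_t$ be the fundamental solution.*

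*(i) Suppose that $\eta(t)^{-1}D_{\lambda(t)}\nu_t\to\hat\nu$ as $t\to\infty$, for some positive function $\lambda$ and some probability measure $\hat\nu$ on $E$. Then $\Psi$ is regularly varying at $0$ with index $\gamma\in(1,2]$. Moreover $c=\int x\,\hat\nu(dx)$ is finite, $\lambda(t)/\eta(t)\to c$, and $\hat\nu=D_cF_{\gamma,1}$.*

*(ii) Conversely, if $\Psi$ is regularly varying at $0$ with index $\gamma\in(1,2]$, then $\eta(t)^{-1}D_{\eta(t)}\nu_t\to F_{\gamma,1}$.*

The next theorem contains the other scaling theorem of that paper [5, Theorem 5.1], in which regular variation of $\Psi$ with index in $(1,2]$ is assumed from the start.

**Theorem 2.** *Let $\Psi$ be any critical branching mechanism and $\nu_t$ any nonzero finite-measure solution. Fix $t_0>0$; the value $t_0=0$ is also allowed if the solution has a finite initial measure. The following are equivalent.*

*(a) $\alpha(t)D_{\lambda(t)}\nu_t\to\hat\nu$ as $t\to\infty$, for some positive functions $\alpha,\lambda$ and some finite nonzero measure $\hat\nu$ on $E$.*

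*(b) $\Psi$ is regularly varying at $0$ with index $\gamma\in(1,2]$, and $x\mapsto\int_{(0,x]}y\,\nu_{t_0}(dy)$ is regularly varying at $\infty$ with index $1-\rho$ for some $\rho\in(0,1]$.*

*In that case $\hat\nu=mD_cF_{\gamma,\rho}$ for some $m,c>0$, and for every $t>0$,*
$$\alpha(s)D_{\lambda(s)}\nu_{st}\to t^{-1/r}D_{t^{1/(\rho r)}}\hat\nu\qquad(s\to\infty).$$
*The limit is a self-similar solution for the mechanism $m^{-r}u^\gamma/r$. The choice $\alpha=1/\eta$, $\varphi_{t_0}(\lambda(s))=\eta(s)$ gives $m=c=1$.*

### Previous work and what is new

For discrete-state processes normed by the survival probability, the equivalence with regular variation is due to Slack [10, 11]; see also Borovkov [3] and Pakes [8]. Menon and Pego [7] treated the coagulation equation for $\Psi(u)=u^2$.

The difficulty in Theorem 1(i) is that $\lambda$ is arbitrary. Short proofs are known under either of two extra assumptions:

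- If $\lambda\sim\eta$, an argument of Pakes applies; see [5, Remark 6.3] and Ren, Yang and Zhao [9, Theorem 2].
- If $\Psi$ is already known to be regularly varying, [9, Theorem 3] identifies the norming and the limit.

To my knowledge, the only proof without extra assumptions is the one in [5]. It uses Helly's theorem repeatedly to extract limits of a rescaled functional equation, proves that they are nondegenerate, and classifies them. It then excludes a spurious family of limits by a second rescaling and a level-crossing argument.

The new ingredient here is Step 2 of Section 3. It proves regular variation directly, **without ever comparing the two scales $\lambda$ and $\eta$**, and it needs no subsequences or limiting functional equation. The implication (a) ⇒ (b) of Theorem 2 for general $\Psi$ also appears to be new. So does Corollary 3, which answers a question of Pakes.

The other steps use known ideas, and we prove them in full. The differentiated identity (4) is the one used in Pakes's argument. Step 1 is the usual convergence-of-types normalization. Step 3 follows [9, Theorem 3], and the sufficiency proofs follow [5, 9]. Inequality (2) also appears in [5].

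## 2. Standard facts

A positive function $R$ is *regularly varying at $0$ with index $\kappa$* if $R(xu)/R(u)\to x^\kappa$ as $u\downarrow0$, for all $x>0$. We then say that $R$ *has index* $\kappa$. We use the following textbook facts [2, Chapter 1], [4, VIII.8–9, XIII.1, XIII.5].

**(F1)** If $R$ is monotone and $R(xu)/R(u)$ has a limit in $E$ for each $x>1$, then $R$ is regularly varying. Indeed, the limit is monotone and multiplicative in $x$, so it is a power.

**(F2)** Let $R$ be monotone with index $\kappa$, let $u_t\to0$, and let $x\in E$. If $x_t\to x$, then $R(x_tu_t)/R(u_t)\to x^\kappa$. The converse holds if $\kappa\neq0$. Both follow by comparison with $R((x\pm\varepsilon)u_t)$.

**(F3)** Let $R$ be continuous with index $\kappa$. If $\kappa<-1$, then $\int_u^1R$ tends to $\infty$ as $u\downarrow0$ and has index $\kappa+1$. If $\kappa>-1$, then $\int_0^uR$ has index $\kappa+1$.

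**(F4)** (Continuity theorem.) Suppose the exponents of finite measures on $E$ converge pointwise on $[0,\infty]$ to a finite function $f$ that is continuous on $[0,\infty]$. Then the measures converge to a measure on $E$ with exponent $f$.

**(F5)** (Karamata's Tauberian theorem, not needed for Theorem 1.) Let $M$ be a measure on $E$ with finite Laplace transform, and let $\kappa\ge0$. Then $M((0,x])$ is regularly varying at $\infty$ with index $\kappa$ if and only if $\int e^{-ux}M(dx)$ has index $-\kappa$ at $0$.

We use only these properties of $\Psi$: it vanishes at $0$, and $\Psi'$ is continuous, nondecreasing and concave, and vanishes exactly at $0$. For $y\ge1$ they give $\Psi'(v)\le\Psi'(yv)\le y\Psi'(v)$. Integrating over $(0,u)$ yields
$$y\,\Psi(u)\le\Psi(yu)\le y^2\,\Psi(u)\qquad(y\ge1).\tag{2}$$
In particular $g(u)=\Psi(u)/u$ is positive and nondecreasing. Also $g(0+)=\Psi'(0)=0$.

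## 3. Proof of Theorem 1

Put $\zeta(u)=\int_u^\infty dv/\Psi(v)$. This is a decreasing homeomorphism of $E$, by Grey's condition and because $\Psi(v)\le\Psi(1)v$ for $v\le1$. Integrating (1), and then letting $u\to\infty$, gives
$$\zeta(\varphi_t(u))=t+\zeta(u),\qquad \zeta(\eta(t))=t.\tag{3}$$
So $\eta$ is continuous and tends to $0$. We abbreviate $\eta=\eta(t)$ and $\lambda=\lambda(t)$, and let
$$f_t(q)=\varphi_t(\lambda q)/\eta$$
be the exponent of the probability measure $\eta^{-1}D_\lambda\nu_t$. Differentiating (3) in $u$ gives $\varphi_t'(u)=\Psi(\varphi_t(u))/\Psi(u)$, that is,
$$f_t'(q)=\frac{\lambda}{\eta}\cdot\frac{\Psi(\eta f_t(q))}{\Psi(\lambda q)}.\tag{4}$$

### Part (i)

Let $f$ be the exponent of $\hat\nu$. Then $f'>0$, $f(0)=0$ and $f(\infty)=1$. Testing the hypothesis against $1-e^{-qx}$ and $xe^{-qx}$ gives $f_t(q)\to f(q)$ and $f_t'(q)\to f'(q)$ for every $q>0$.

**Step 1: $\lambda\to0$, and we may take $\lambda$ continuous.** By (4) at $q=1$, we have $g(\lambda)\le g(\eta)/f_t'(1)\to0$. Hence $\lambda\to0$.

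Define $\lambda_*(t)$ by $\varphi_t(\lambda_*)=f(1)\eta$. By (3), $\zeta(\lambda_*)=\zeta(f(1)\eta)-t$, so $\lambda_*$ is continuous. For $0<\varepsilon<1$ and large $t$, the number $f_t(\lambda_*/\lambda)=f(1)$ lies between $f_t(1-\varepsilon)$ and $f_t(1+\varepsilon)$. Thus $\lambda_*/\lambda\to1$, and replacing $\lambda$ by $\lambda_*$ changes neither the hypothesis nor the conclusion.

**Step 2: $\Psi$ is regularly varying.** Fix $x>1$ and put
$$a=\liminf_{u\downarrow0}\frac{\Psi(xu)}{\Psi(u)},\qquad A=\limsup_{u\downarrow0}\frac{\Psi(xu)}{\Psi(u)}.$$
Fix $q>0$ and divide (4) at $q$ by (4) at $xq$. The unknown factor $\lambda/\eta$ cancels, leaving
$$\frac{\Psi(x\lambda q)}{\Psi(\lambda q)}=\frac{f_t'(q)}{f_t'(xq)}\cdot\frac{\Psi(\eta f_t(xq))}{\Psi(\eta f_t(q))}.\tag{5}$$
Since $f_t(q)\le f_t(xq)\le1$, inequality (2) puts the last factor between $1$ and $f_t(q)^{-2}$.

The function $t\mapsto\lambda(t)q$ is positive and continuous and tends to $0$. So on every half-line $[T,\infty)$ it takes all sufficiently small positive values. The lower and upper limits of the left side of (5) as $t\to\infty$ are therefore $a$ and $A$. Hence
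$$\frac{f'(q)}{f'(xq)}\;\le\; a\;\le\; A\;\le\;\frac1{f(q)^2}\cdot\frac{f'(q)}{f'(xq)}.\tag{6}$$
Thus $A\le a/f(q)^2$ for every $q>0$. Letting $q\to\infty$ gives $A=a$. By (F1) and (2), $\Psi$ has an index $\gamma=1+r\in[1,2]$.

**Step 3: the limit and the norming.** By (4) and (F2),
$$f_t'(q)\sim\frac{g(\eta)}{g(\lambda)}\,f(q)^\gamma q^{-\gamma}\qquad(t\to\infty).$$
So $g(\eta)/g(\lambda)$ tends to some $K\in E$, and $f'(q)=Kf(q)^\gamma q^{-\gamma}$ for all $q>0$.

If $r=0$, then $f(q)=f(1)q^K$, contradicting $f\le1$. So $r>0$, and integrating with $f(\infty)=1$ gives
$$f(q)^{-r}=1+(cq)^{-r},\qquad c=K^{-1/r}.$$
Thus $\hat\nu=D_cF_{\gamma,1}$, and its mean is $\lim_{q\downarrow0}f(q)/q=c$. Finally, $g$ has index $r>0$ and $g(\lambda)/g(\eta)\to c^r$. By (F2), $\lambda/\eta\to c$. ∎

### Part (ii)

By (F3), $\zeta$ has index $-r$. Take $\lambda=\eta$. By (3),
$$\frac{\zeta(\eta f_t(q))}{\zeta(\eta)}=1+\frac{\zeta(\eta q)}{\zeta(\eta)}\to1+q^{-r}.$$
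Then (F2) gives $f_t(q)\to(1+q^{-r})^{-1/r}$, and (F4) completes the proof. ∎

## 4. Proof of Theorem 2

Since $\Psi$ is locally Lipschitz and $\Psi(0)=0$, a nonzero solution is nonzero at all times. Write $\varphi=\varphi_{t_0}$, and now define
$$\zeta(u)=t_0+\int_u^{\eta(t_0)}\frac{dv}{\Psi(v)}\quad(0<u\le\eta(t_0)),\qquad H=\zeta\circ\varphi,\qquad G=-\frac1{H'}=\frac{\Psi\circ\varphi}{\varphi'}.$$
The functions $\zeta$ and $H$ are continuous and strictly decreasing, and they tend to $\infty$ at $0$. The function $G$ is positive, continuous and increasing, because $\varphi$ is increasing and concave. For $t\ge t_0$, integrating (1) gives
$$\zeta(\varphi_t(u))=t-t_0+H(u),\qquad\zeta(\eta(t))=t.\tag{7}$$
Again $\eta$ is continuous and tends to $0$.

### (a) implies (b)

Convergence of total masses gives $\alpha\eta\to m:=\hat\nu(E)$. Define $f_t$ as before, and let $f$ be the exponent of $\hat\nu/m$. Then $f_t\to f$ and $f_t'\to f'$ on $E$. Differentiating (7) gives
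$$f_t'(q)=\frac\lambda\eta\cdot\frac{\Psi(\eta f_t(q))}{G(\lambda q)},\tag{4'}$$
and hence
$$\frac{G(x\lambda q)}{G(\lambda q)}=\frac{f_t'(q)}{f_t'(xq)}\cdot\frac{\Psi(\eta f_t(xq))}{\Psi(\eta f_t(q))}.\tag{5'}$$

*Normalization.* Concavity gives $u\varphi'(u)\le\varphi(u)$. Together with (4′) this yields
$$g(\varphi(\lambda))\le G(\lambda)/\lambda\le g(\eta)/f_t'(1)\to0,$$
so $\lambda\to0$. As in Step 1, we may replace $\lambda$ by $\lambda_*$. This function is continuous because $H(\lambda_*)=\zeta(f(1)\eta)-t+t_0$.

*$G$ is regularly varying.* The right sides of (5) and (5′) have the same form. So Step 2 proves (6) with $a$ and $A$ the lower and upper limits of $G(xu)/G(u)$, and again $0<a=A<\infty$. By (F1), $G$ has an index, which we call $1+\sigma$.

*$\Psi$ is regularly varying.* Let $y>1$. Since $f$ maps $E$ onto $(0,1)$, there are $q>0$ and $x>1$ with $f(xq)=yf(q)$. Put $u_t=\eta f_t(q)=\varphi_t(\lambda q)$. Then $\eta f_t(xq)\sim yu_t$, so (2) gives $\Psi(\eta f_t(xq))\sim\Psi(yu_t)$. Now (5′) shows that
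$$\frac{\Psi(yu_t)}{\Psi(u_t)}\to x^{1+\sigma}\,\frac{f'(xq)}{f'(q)}.$$
As $u_t$ is positive and continuous and tends to $0$, the ratio $\Psi(yu)/\Psi(u)$ converges as $u\downarrow0$. By (F1) and (2), $\Psi$ has an index $\gamma=1+r\in[1,2]$.

*The limit.* As in Step 3, (4′) gives $f'(q)=Kf(q)^\gamma q^{-1-\sigma}$ for some $K\in E$. Since $f'$ is integrable and $f(\infty)=1$, we have $\sigma>0$. By concavity,
$$f(q)\ge f(1)\,q\qquad(0<q\le1).\tag{8}$$
If $r=0$, then $f(q)=\exp(-Kq^{-\sigma}/\sigma)$, which violates (8). So $r>0$. With $\rho=\sigma/r$, integration gives $f(q)^{-r}=1+(cq)^{-\rho r}$ for some $c>0$. Then $f(q)\sim(cq)^\rho$ as $q\downarrow0$, and (8) forces $\rho\le1$. Thus $\hat\nu=mD_cF_{\gamma,\rho}$.

*The mass distribution.* By (F3), $\zeta$ and $H$ have indices $-r$ and $-\rho r$. Therefore $\zeta(\varphi(xu))/\zeta(\varphi(u))\to(x^\rho)^{-r}$ as $u\downarrow0$, and (F2) shows that $\varphi$ has index $\rho$. So $\varphi'=(\Psi\circ\varphi)/G$ has index $\gamma\rho-1-\rho r=\rho-1$. Since $\varphi'$ is the Laplace transform of $y\,\nu_{t_0}(dy)$, (F5) gives (b).

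### (b) implies (a), and self-similarity

By (F5) and (F3), $\varphi$ has index $\rho$ and $\zeta$ has index $-r$. By (F2), $H$ has index $-\rho r$. For $s>t_0$ define $\lambda_0=\lambda_0(s)$ by $\varphi(\lambda_0)=\eta(s)$. Then $\lambda_0\to0$ and $H(\lambda_0)=s$.

Fix $t>0$ and $0<q\le\infty$, and set $H(\infty)=t_0$. As $s\to\infty$, (7) gives
$$\frac{\zeta(\varphi_{st}(\lambda_0q))}{\zeta(\eta(s))}=t-\frac{t_0}{s}+\frac{H(\lambda_0q)}{H(\lambda_0)}\to t+q^{-\rho r}.$$
By (F2),
$$\varphi_{st}(\lambda_0q)/\eta(s)\to(t+q^{-\rho r})^{-1/r}.\tag{9}$$
Taking $t=1$ and applying (F4) proves (a), with $\alpha=1/\eta$, $\lambda=\lambda_0$ and $\hat\nu=F_{\gamma,\rho}$.

Now let $\alpha,\lambda$ be any normings as in (a), so that $\hat\nu=mD_cF_{\gamma,\rho}$ and $\alpha\sim m/\eta$. For $t=1$, the increasing functions of $q$ in (9) converge to the strictly increasing function $f(q/c)$. Their values at $q=\lambda(s)/\lambda_0(s)$ are $f_s(1)$, which tend to $f(1)$. Hence $\lambda/\lambda_0\to c$. By (9) and monotonicity in $q$,
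$$\alpha(s)\,\varphi_{st}(\lambda(s)q)\to m\big(t+(cq)^{-\rho r}\big)^{-1/r}.\tag{10}$$
The right side is the exponent of $t^{-1/r}D_{t^{1/(\rho r)}}\hat\nu$, so (F4) gives the stated convergence. Differentiating in $t$ shows that it solves (1) with mechanism $m^{-r}u^\gamma/r$. ∎

## 5. Consequences for processes

Let $Z(t,x)$ be the continuous-state branching process started from $x$, with $\Psi$ as in Theorem 1. Then $\mathbb E\,e^{-qZ(t,x)}=e^{-x\varphi_t(q)}$, where $\varphi_t$ is the exponent of the fundamental solution. In particular $\mathbb P(Z(t,1)>0)=1-e^{-\eta}\sim\eta$.

**Conditional limits** [5, Theorem 7.1]. The law of $\lambda Z(t,x)$ given $Z(t,x)>0$ has exponent
$$\frac{1-e^{-x\varphi_t(\lambda q)}}{1-e^{-x\eta}}\sim f_t(q).$$
By (F4), this law converges to a probability measure $\hat\nu$ on $E$ exactly when $\eta^{-1}D_\lambda\nu_t$ does. So both parts of Theorem 1 hold for the conditional laws.

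**Rescaled processes** [5, Theorem 7.2]. The subordinator $x\mapsto\lambda Z(t,\alpha x)$ has Laplace exponent $\alpha\varphi_t(\lambda q)$. Its convergence in law to a subordinator $\hat Z$ is equivalent to convergence of the Laplace exponents at all finite $q$ (see [6, VII.3] and [4, XIII.1]). The nondegeneracy condition of [5],
$$\mathbb P(Z(t,\alpha x)=0)\to\mathbb P(\hat Z(x)=0)\in(0,1),$$
says that they also converge at $q=\infty$, to some $m\in E$. By (F4), the two conditions together are condition (a).

By Theorem 1, such a limit therefore exists if and only if $\Psi$ has an index $\gamma\in(1,2]$, and then $\alpha\sim m/\eta$ and $\lambda\sim c\eta$. By (10) with $\rho=1$, the process $\lambda(s)Z(st,\alpha(s)\,\cdot\,)$ converges in law to $t^{1/r}\hat Z(t^{-1/r}\,\cdot\,)$. This limit has the law of $\tilde Z(t,mc\,\cdot\,)$, where $\tilde Z$ is the branching process with mechanism $c^ru^\gamma/r$.

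**Discrete state space.** Pakes [8, Remark 6.1] asked whether regular variation is necessary under an arbitrary norming for Markov branching processes. The paper [5] answered the continuous-state analogue. Section 4 also covers the original setting.

**Corollary 3.** *Let $X_t$ be a continuous-time Markov branching process with $X_0=1$, unit branching rate, and offspring generating function $p(z)\not\equiv z$ of mean one. Suppose that, for some positive function $\lambda$, the law of $\lambda(t)X_t$ given $X_t>0$ converges to a probability measure on $E$. Then $p(1-u)-1+u$ is regularly varying at $0$ with index $\gamma\in(1,2]$. Moreover, for some $c>0$, we have $\lambda(t)\sim c\,\mathbb P(X_t>0)$ and the limit is $D_cF_{\gamma,1}$.*

*Proof.* Put $\Psi(u)=p(1-u)-1+u$ on $[0,1]$, and extend it with constant slope $\Psi'(1)$. Since $\Psi'(u)=1-p'(1-u)$ on $[0,1]$, the function $\Psi$ has the properties listed before (2). Let $\nu_t$ be the law of $X_t$ restricted to $E$. Then (1) is Kolmogorov's backward equation. Section 4 used nothing else about $\Psi$ or $\nu_t$, so it applies with $t_0=0$ and $\nu_0=\delta_1$. Here $\rho=1$, $\eta=\mathbb P(X_t>0)$ and $\lambda_0=-\log(1-\eta)\sim\eta$. ∎

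## References

1. J. Bertoin and J.-F. Le Gall, Stochastic flows associated to coalescent processes III: limit theorems, *Illinois J. Math.* 50 (2006), 147–181.
2. N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.
3. K. A. Borovkov, A method of proving limit theorems for branching processes, *Theory Probab. Appl.* 33, doi:10.1137/1133010.
4. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
5. G. Iyer, N. Leger and R. L. Pego, Limit theorems for Smoluchowski dynamics associated with critical continuous-state branching processes, *Ann. Appl. Probab.* 25 (2015), 675–713; arXiv:1212.6451.
6. J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
7. G. Menon and R. L. Pego, Approach to self-similarity in Smoluchowski's coagulation equations, *Comm. Pure Appl. Math.* 57 (2004), 1197–1232.
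8. A. G. Pakes, Critical Markov branching process limit theorems allowing infinite variance, *Adv. in Appl. Probab.* 42 (2010), 460–488.
9. Y.-X. Ren, T. Yang and G.-H. Zhao, Conditional limit theorems for critical continuous-state branching processes, arXiv:1309.7761.
10. R. S. Slack, A branching process with mean one and possibly infinite variance, *Z. Wahrsch. Verw. Gebiete* 9 (1968), 139–145.
11. R. S. Slack, Further notes on branching processes with mean 1, *Z. Wahrsch. Verw. Gebiete* 25 (1972), 31–38.
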